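\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem*{definition}{Definition}

\newcommand{\ds}{\displaystyle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{A short proof of the fast decay of integrable solutions for a Hardy--Sobolev type integral system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Villavert proved that a positive solution of the Hardy--Sobolev type integral system lies in the scale-invariant Lebesgue spaces exactly when it is bounded and has the fast decay rates, and that such solutions occur only for critical exponents. We give a short proof, under weaker hypotheses, that uses no regularity lifting, no moving planes and no integration by parts. The solution is cut along an explicit barrier, and the weighted Hardy--Littlewood--Sobolev inequality shows that nothing lies above the cut. This yields boundedness and decay together. The critical condition then follows from H\"older's inequality applied to a dilated energy.
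\end{abstract}

\section{Introduction and the main results}

This paper concerns the positive solutions of the integral system
\begin{equation}\label{sys}
\left\{\begin{array}{l}
u(x)=\ds\int_{\R^n}\frac{v(y)^q}{|x-y|^{n-\alpha}|y|^{\sigma_1}}\,dy,\medskip\\
v(x)=\ds\int_{\R^n}\frac{u(y)^p}{|x-y|^{n-\alpha}|y|^{\sigma_2}}\,dy.
\end{array}\right.
\end{equation}
Our standing assumptions are $n\ge3$, $0<\alpha<n$, $0\le\sigma_1,\sigma_2<\alpha$, $p,q>0$ and $pq>1$. A positive solution is a pair of positive measurable functions, finite almost everywhere, that satisfy \eqref{sys} at every point. No regularity is assumed. The system is the integral form of the H\'enon--Lane--Emden system of order $\alpha$, and it includes the Euler--Lagrange equations of the Hardy--Sobolev and Hardy--Littlewood--Sobolev (HLS) inequalities.

Following work of Lei \cite{Lei} on the scalar equation and of Lei and Li \cite{LL} on the unweighted system, Villavert \cite[Theorem 3]{V1} characterized the fast decaying solutions of \eqref{sys} by their integrability. His proof finds the optimal range of integrability by regularity lifting \cite{JL}, deduces boundedness, and proves radial monotonicity by moving planes in integral form \cite{CLO}. It then computes the asymptotics case by case and ends with a Pohozaev identity. In \cite{V2} he extended the characterization to Wolff potentials. There the moving planes are replaced by an additional estimate, while the lifting and boundedness arguments remain. For unweighted second order systems, V\'etois \cite{Vet} obtained the same rates from Lorentz space estimates, a blow-up argument and a comparison of the two components. Our purpose is to give a direct proof that needs none of these intermediate results.

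The scaling exponents of \eqref{sys} are
\[
q_0\doteq\frac{(\alpha-\sigma_1)+q(\alpha-\sigma_2)}{pq-1}\quad\text{and}\quad
p_0\doteq\frac{(\alpha-\sigma_2)+p(\alpha-\sigma_1)}{pq-1}.
\]
They are positive and satisfy
\begin{equation}\label{scal}
qp_0=q_0+\alpha-\sigma_1,\qquad pq_0=p_0+\alpha-\sigma_2.
\end{equation}
We put $\jp{x}=1+|x|$. We write $F\asymp G$ if $F/G$ lies between two positive constants on all of $\R^n$, and $F\simeq G$ if this holds for large $|x|$. The following terminology is that of \cite{V1}.

\begin{definition}
Positive solutions $u,v$ of \eqref{sys} are called
\begin{enumerate}[(i)]
\item \textbf{integrable} if $u\in L^{r_0}(\R^n)$ and $v\in L^{s_0}(\R^n)$, where $r_0=n/q_0$ and $s_0=n/p_0$;
\item \textbf{decaying} if $u\simeq|x|^{-\theta_1}$ and $v\simeq|x|^{-\theta_2}$ for some $\theta_1,\theta_2>0$. The values $\theta_1=q_0$, $\theta_2=p_0$ are the \textbf{slow rates}.
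\end{enumerate}
\end{definition}

\subsection{Main results}

\begin{theorem}\label{main}
Suppose $p_0\le q_0<n-\alpha$, and let $u,v$ be positive solutions of \eqref{sys}.
\begin{enumerate}[(i)]
\item The solutions are integrable if and only if they are bounded and have the \textbf{fast rates}, that is, $u(x)\simeq|x|^{-(n-\alpha)}$ and
\[
v(x)\simeq
\begin{cases}
|x|^{-(n-\alpha)}, & \text{if } p(n-\alpha)+\sigma_2>n;\\
|x|^{-(n-\alpha)}\ln|x|, & \text{if } p(n-\alpha)+\sigma_2=n;\\
|x|^{-(p(n-\alpha)-(\alpha-\sigma_2))}, & \text{if } p(n-\alpha)+\sigma_2<n.
\end{cases}
\]
\item If $\alpha>1$ and the solutions are integrable, then
\begin{equation}\label{crit}
\frac{n-\sigma_1}{1+q}+\frac{n-\sigma_2}{1+p}=n-\alpha.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 3]{V1}. That theorem assumes $q\ge p>1$, $\sigma_1\ge\sigma_2$ and that the left side of \eqref{crit} is at most $n-\alpha$. These assumptions give $p_0\le q_0$ and $p_0+q_0\le n-\alpha$, because
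\begin{gather}
(pq-1)(q_0-p_0)=(\alpha-\sigma_2)(q-p)+(\sigma_1-\sigma_2)(p-1),\notag\\
\frac{n-\sigma_1}{1+q}+\frac{n-\sigma_2}{1+p}-(n-\alpha)=\frac{(pq-1)(p_0+q_0+\alpha-n)}{(1+p)(1+q)}.\label{gap}
\end{gather}
In fact our hypothesis is no restriction. The order $p_0\le q_0$ can be arranged by exchanging the two equations, and $q_0<n-\alpha$ holds whenever a positive solution exists, by Theorem \ref{rest}(i). Section \ref{small} also removes the condition $\alpha>1$.
\end{remark}

The other main results of \cite{V1}, namely its Theorems 1, 2 and 4 and Corollary 1, follow quickly from the same tools. We collect them in one statement.

\begin{theorem}\label{rest}
Let $u,v$ be positive solutions of \eqref{sys}.
\begin{enumerate}[(i)]
\item We have $\max\{p_0,q_0\}<n-\alpha$, and for some $c>0$,
\[
u\ge c\jp{x}^{-(n-\alpha)},\qquad v\ge c\jp{x}^{-\min\{n-\alpha,\;p(n-\alpha)-(\alpha-\sigma_2)\}}.
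\]
\item Neither $u\ge c\jp{x}^{-\theta}$ with $\theta<q_0$ nor $v\ge c\jp{x}^{-\theta}$ with $\theta<p_0$ can hold for any $c>0$. Hence decaying solutions satisfy $u=O(|x|^{-q_0})$ and $v=O(|x|^{-p_0})$ at infinity.
\item If $u,v$ are not integrable, then neither $u\le C\jp{x}^{-\theta}$ with $\theta>q_0$ nor $v\le C\jp{x}^{-\theta}$ with $\theta>p_0$ can hold. If they are also bounded and decaying, they have the slow rates.
\item If $\alpha>1$ and the left side of \eqref{crit} exceeds $n-\alpha$, then $u,v$ are neither integrable nor bounded and decaying.
\end{enumerate}
\end{theorem}

\begin{remark}
Much more than part (iv) is now known. Adapting the argument of \cite{OAI} for $\alpha=2$, Le \cite{Le} excludes all continuous positive solutions in the subcritical case when $1<\alpha<n$; see also \cite{LLZ,MW} for fractional orders. We do not use these non-existence theorems. They give neither Theorem \ref{main}(i) nor the supercritical half of Theorem \ref{main}(ii).
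\end{remark}

The idea behind Theorem \ref{main} is to compare $u,v$ with barriers $U,V$ that decay slightly faster than the slow rates. If the barriers are high enough, the part of $v$ below $V$ contributes at most $U/2$ to $u$, and similarly with the roles exchanged. The norm $X$ of the part of $u$ above $U$ then satisfies $X\le CX^{pq}$. Since $X$ is small, it is zero.

Several ingredients are borrowed. Truncation at a level goes back to De Giorgi and Stampacchia \cite{St}, and showing that a set is null because a small norm controls itself is how the moving planes are started in \cite{CLO}. Splitting a potential at a well-chosen radius is Hedberg's device \cite{He}. The comparison of the outer part with nearby values of $u$ appears in the boundedness proofs of \cite{V1,V2}. Obtaining a Pohozaev identity from dilations is in the spirit of Derrick \cite{De}. The gradient bound in Section \ref{poh section} and the infimum argument in Section \ref{slow section} are standard, and versions of both are in \cite{Le}. What we add is the choice of barrier, which makes one truncation do all the work, and the use of H\"older's inequality in Section \ref{poh section}. Beyond basic real analysis, the only result we quote is the Stein--Weiss inequality.

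Section \ref{poh section} derives the critical condition, Section \ref{barrier section} contains the barrier argument, and Section \ref{fast section} completes the proof of Theorem \ref{main}. Section \ref{slow section}, which is not needed for that proof, treats Theorem \ref{rest} and the orders $\alpha\le1$.

\section{Finite energy and the critical condition}\label{poh section}

Set $f=|x|^{-\sigma_1}v^q$ and $g=|x|^{-\sigma_2}u^p$. By Tonelli's theorem,
\[
E\doteq\int_{\R^n}gu\,dx=\int_{\R^n}fv\,dx.
\]

\begin{proposition}\label{poh}
Let $\alpha>1$, and let $u,v$ be bounded positive solutions with $E<\infty$ such that
\begin{equation}\label{H}
u(y)\le Cu(x)\ \text{ and }\ v(y)\le Cv(x)\quad\text{whenever } |x|/2\le|y|\le2|x|.
\end{equation}
Then \eqref{crit} holds.
\end{proposition}

\begin{proof}
Let $a=\frac{n-\sigma_2}{1+p}$ and $b=\frac{n-\sigma_1}{1+q}$. For $\lambda>0$, Tonelli's theorem gives
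\[
A(\lambda)\doteq\int_{\R^n}g(x)u(\lambda x)\,dx=\lambda^{\alpha-n}\int_{\R^n}f(y)v(y/\lambda)\,dy.
\]
Apply H\"older's inequality to the two integrals, with the measures $|x|^{-\sigma_2}dx$ and $|y|^{-\sigma_1}dy$ respectively. This yields
\[
A(\lambda)\le E\lambda^{-a}\quad\text{and}\quad A(\lambda)\le E\lambda^{\alpha-n+b},
\]
and both are equalities at $\lambda=1$. So if $A'(1)$ exists, it equals both $-aE$ and $(\alpha-n+b)E$. As $E>0$, this is \eqref{crit}.

It remains to see that $A'(1)$ exists. For $x\ne0$, \eqref{H} shows that $f$ is comparable to $f(x)$ on $B_{|x|/2}(x)$. Integrating over this ball in \eqref{sys} gives
\begin{equation}\label{fu}
|x|^\alpha f(x)\le Cu(x).
\end{equation}
Since $\alpha>1$, the gradient of the kernel is locally integrable, so $u$ is $C^1$ away from the origin. Splitting the integral at $|x-y|=|x|/2$, we find
\[
|x||\nabla u(x)|\le(n-\alpha)\int_{\R^n}\frac{|x|f(y)}{|x-y|^{n-\alpha+1}}\,dy\le C|x|^\alpha f(x)+Cu(x)\le Cu(x).
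\]
Thus $|\partial_\lambda u(\lambda x)|\le Cu(x)$ for $1/2\le\lambda\le2$. Since $gu$ is integrable, $A$ can be differentiated under the integral sign.
\end{proof}

\section{Pointwise bounds for integrable solutions}\label{barrier section}

\subsection{Basic estimates for the weighted potential}

For $0\le\sigma<\alpha$, define
\[
T_\sigma h(x)\doteq\int_{\R^n}\frac{h(y)}{|x-y|^{n-\alpha}|y|^\sigma}\,dy,
\]
so that \eqref{sys} reads $u=T_{\sigma_1}(v^q)$, $v=T_{\sigma_2}(u^p)$. The Stein--Weiss inequality \cite{SW}, with one weight, states that
\[
\|T_\sigma h\|_r\le C\|h\|_t\quad\text{if }\ \frac{n}{n-\alpha}<r<\infty\ \text{ and }\ \frac1t=\frac1r+\frac{\alpha-\sigma}{n}.
\]
When $p_0,q_0<n-\alpha$, this and \eqref{scal} give, for every measurable $w\ge0$,
\begin{equation}\label{SW}
\|T_{\sigma_1}(w^q)\|_{r_0}\le C\|w\|_{s_0}^q,\qquad
\|T_{\sigma_2}(w^p)\|_{s_0}\le C\|w\|_{r_0}^p.
\end{equation}

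We record two elementary facts. Since $|x-y|\le\jp{x}\jp{y}$, every positive solution satisfies
\begin{equation}\label{low}
u(x),\,v(x)\ge c\jp{x}^{\alpha-n}.
\end{equation}
Also, by treating $|y|\ge|x-y|$ and $|y|<|x-y|$ separately, we get
\begin{equation}\label{loc}
\int_{B_r(x)}\frac{dy}{|x-y|^{n-\alpha}|y|^\sigma}\le2\int_{B_r(0)}|z|^{\alpha-\sigma-n}\,dz=Cr^{\alpha-\sigma}.
\end{equation}

\begin{lemma}\label{power}
If $\mu>\alpha$, then
\[
T_\sigma\big(\jp{\cdot}^{\sigma-\mu}\big)(x)\asymp\Phi_\mu(x)\doteq
\begin{cases}
\jp{x}^{\alpha-n}, & \text{if }\mu>n;\\
\jp{x}^{\alpha-n}\ln(1+\jp{x}), & \text{if }\mu=n;\\
\jp{x}^{\alpha-\mu}, & \text{if }\mu<n.
\end{cases}
\]
\end{lemma}

\begin{proof}
For $|x|\le2$ the left side is bounded away from zero, and it is bounded above by \eqref{loc} and $\mu>\alpha$. Let $|x|>2$. The region $|y|<|x|/2$ contributes an amount comparable to $|x|^{\alpha-n}\int_{|y|<|x|/2}|y|^{-\sigma}\jp{y}^{\sigma-\mu}\,dy$, hence to $\Phi_\mu(x)$. The substitution $y=|x|z$ shows that the remaining region contributes at most $C|x|^{\alpha-\mu}\le C\Phi_\mu(x)$.
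\end{proof}

\subsection{Integrable solutions lie below a barrier}

\begin{proposition}\label{key}
Suppose $p_0,q_0<n-\alpha$, and let $u,v$ be integrable solutions. Then there are $\theta>1$ and $C>0$ such that
\begin{equation}\label{S}
u(x)\le C\jp{x}^{-\theta q_0}\ \text{ and }\ v(x)\le C\jp{x}^{-\theta p_0}\quad\text{for all }x\in\R^n.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{scal}, both $qp_0+\sigma_1$ and $pq_0+\sigma_2$ lie in $(\alpha,n)$. Fix $\theta>1$ so close to $1$ that $\theta qp_0+\sigma_1$ and $\theta pq_0+\sigma_2$ do as well. For $k\ge1$, put
\[
\rho(x)=\frac{\jp{x}^\theta}{k},\qquad U=\rho^{-q_0},\qquad V=\rho^{-p_0}.
\]

\noindent{\it Step 1:} For all large $k$,
\begin{equation}\label{half}
T_{\sigma_1}\big(v^q\one_{\{v\le V\}}\big)\le\tfrac12U\ \text{ and }\ T_{\sigma_2}\big(u^p\one_{\{u\le U\}}\big)\le\tfrac12V\quad\text{on }\R^n.
\end{equation}

By symmetry it suffices to prove the first inequality. Denote its left side at $x$ by $J$. Let $\delta\in(0,1)$, $r=\delta\rho(x)$ and $B=B_r(x)$. The constants below do not depend on $x$, $k$ or $\delta$. By \eqref{scal},
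\[
r^{\alpha-\sigma_1}V(x)^q=\delta^{\alpha-\sigma_1}U(x).
\]

If $r\ge\jp{x}/2$, then Lemma \ref{power} with $\mu=\theta qp_0+\sigma_1$ gives
\[
J\le T_{\sigma_1}(V^q)(x)\le C\jp{x}^{\alpha-\sigma_1}V(x)^q\le C\delta^{\alpha-\sigma_1}U(x).
\]

Now let $r<\jp{x}/2$. On $B$ we have $\jp{y}\ge\jp{x}/2$, so $V\le CV(x)$ there. By \eqref{loc}, the integral over $B$ contributes at most $C\delta^{\alpha-\sigma_1}U(x)$ to $J$. If $y\notin B$ and $z\in B$, then $|z-y|\le2|x-y|$. Hence the integral over the complement of $B$ is at most
\[
2^{n-\alpha}\inf_{z\in B}u(z)\le Cr^{-q_0}\|u\|_{L^{r_0}(B)}=C\delta^{-q_0}\|u\|_{L^{r_0}(B)}\,U(x).
\]
The ball $B$ is either small or far away. Indeed, if $\jp{x}^\theta\le\sqrt k$, then $r\le k^{-1/2}$; otherwise $\jp{y}\ge\frac12k^{1/(2\theta)}$ on $B$. Since $u\in L^{r_0}(\R^n)$, it follows that $\|u\|_{L^{r_0}(B)}\le\eta_k$, where $\eta_k\to0$ as $k\to\infty$ and $\eta_k$ does not depend on $x$ or $\delta$.

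In both cases $J\le C(\delta^{\alpha-\sigma_1}+\delta^{-q_0}\eta_k)U(x)$. Choosing $\delta$ small and then $k$ large proves \eqref{half}.

\medskip
\noindent{\it Step 2:} For all large $k$, the sets $\{u>U\}$ and $\{v>V\}$ are null.

Let $X=\|u\one_{\{u>U\}}\|_{r_0}$ and $Y=\|v\one_{\{v>V\}}\|_{s_0}$. By \eqref{half}, we have $u\le\frac12U+T_{\sigma_1}(v^q\one_{\{v>V\}})$, and so
\[
u\one_{\{u>U\}}\le2\,T_{\sigma_1}\big(v^q\one_{\{v>V\}}\big)\quad\text{almost everywhere.}
\]
Thus \eqref{SW} gives $X\le CY^q$, and in the same way $Y\le CX^p$. Hence
\[
X\le CX^{pq},
\]
with $C$ independent of $k$. As $k\to\infty$, we have $U\to\infty$ pointwise, so $X\to0$ by dominated convergence. Since $pq>1$, this forces $X=0$ for large $k$, and then $Y=0$.

Fix such a $k$. The left sides in \eqref{half} are now equal to $u$ and $v$ at every point, so \eqref{half} gives \eqref{S}.
\end{proof}

\section{The fast rates and the characterization}\label{fast section}

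\begin{proposition}\label{fast}
Suppose $p_0\le q_0<n-\alpha$, and let $u,v$ be positive solutions satisfying \eqref{S} for some $\theta>1$. Then
\[
u\asymp\jp{x}^{\alpha-n}\quad\text{and}\quad v\asymp\Phi_{p(n-\alpha)+\sigma_2}.
\]
\end{proposition}

\begin{proof}
By \eqref{S} and Lemma \ref{power}, we have $u\le C\Phi_{\mu_1}$ and $v\le C\Phi_{\mu_2}$, where $\mu_1=\theta qp_0+\sigma_1$ and $\mu_2=\theta pq_0+\sigma_2$. By \eqref{scal},
\[
\mu_1-\alpha=\theta q_0+(\theta-1)(\alpha-\sigma_1),\qquad
\mu_2-\alpha=\theta p_0+(\theta-1)(\alpha-\sigma_2).
\]
Note that $\Phi_\mu\le C\jp{x}^{-\tau}$ whenever $\tau<\mu-\alpha$ and $\tau\le n-\alpha$. Fix $\kappa>0$ with $\kappa q_0<\alpha-\sigma_1$ and $\kappa p_0<\alpha-\sigma_2$. Since $p_0\le q_0$, we see that \eqref{S} still holds when $\theta$ is replaced by
\[
\min\Big\{\theta+\kappa(\theta-1),\ \frac{n-\alpha}{q_0}\Big\}.
\]
Finitely many repetitions lead to $\theta=(n-\alpha)/q_0$. Together with \eqref{low}, this gives $u\asymp\jp{x}^{\alpha-n}$. Finally, $p(n-\alpha)+\sigma_2>pq_0+\sigma_2>\alpha$, so Lemma \ref{power} applies to $v=T_{\sigma_2}(u^p)$ and gives the second assertion.
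\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) By Propositions \ref{key} and \ref{fast}, integrable solutions are bounded and have the fast rates. Conversely, if $u$ is bounded and $u\simeq|x|^{\alpha-n}$, then $u\in L^{r_0}(\R^n)$ because $q_0<n-\alpha$. Then $v\in L^{s_0}(\R^n)$ by \eqref{SW}.

(ii) The two-sided bounds of Proposition \ref{fast} imply \eqref{H}. They also show that $E=\int|x|^{-\sigma_2}u^{p+1}\,dx$ is finite, since $(p+1)(n-\alpha)+\sigma_2>n$. Proposition \ref{poh} now gives \eqref{crit}.
\end{proof}

\section{Slow decay and non-existence}\label{slow section}

\subsection{General positive solutions}

\begin{proof}[Proof of Theorem \ref{rest}]
Let $m_u$ and $m_v$ be the infima of $u$ and $v$ on $B_R(0)$. They are finite, and they are positive by \eqref{low}. From \eqref{sys},
\[
m_u\ge(2R)^{\alpha-n}\int_{B_R(0)}f\,dy\ge cR^{\alpha-\sigma_1}m_v^q,
\]
and likewise $m_v\ge cR^{\alpha-\sigma_2}m_u^p$. Substituting each inequality into the other gives
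\begin{equation}\label{inf}
m_u\le CR^{-q_0},\qquad m_v\le CR^{-p_0},\qquad\int_{B_R(0)}f\,dy\le CR^{n-\alpha-q_0}.
\end{equation}
Letting $R\to\infty$ in the first two bounds proves (ii).

(i) By \eqref{inf} and \eqref{low}, we have $q_0\le n-\alpha$. Suppose that equality holds. Then $f\in L^1(\R^n)$ by \eqref{inf}. On the other hand, $u\ge c\jp{x}^{-q_0}$, so Lemma \ref{power} gives $v\ge c\Phi_{p_0+\alpha}\ge c\jp{x}^{-p_0}$. Hence $f\ge c\jp{x}^{-q_0-\alpha}=c\jp{x}^{-n}$, a contradiction. Thus $q_0<n-\alpha$, and by symmetry $p_0<n-\alpha$. The lower bounds follow from \eqref{low} and Lemma \ref{power} with $\mu=p(n-\alpha)+\sigma_2$.

(iii) Either upper bound places one component in its space $L^{r_0}$ or $L^{s_0}$, and \eqref{SW} then does the same for the other. This proves the first assertion. Combined with (ii), it gives the second.

(iv) Integrable solutions are excluded by (i) and Theorem \ref{main}(ii), after exchanging the equations if necessary. Bounded decaying solutions satisfy \eqref{H} by \eqref{low}, and $u\le C\jp{x}^{-q_0}$ by (ii). By \eqref{scal} and \eqref{gap}, we have $(p+1)q_0+\sigma_2=p_0+q_0+\alpha>n$, so $E<\infty$. This contradicts Proposition \ref{poh}.
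\end{proof}

\subsection{The orders $\alpha\le1$}\label{small}

The following supplement goes beyond \cite{V1}.

\begin{proposition}
Proposition \ref{poh}, and hence Theorems \ref{main}(ii) and \ref{rest}(iv), hold for every $\alpha\in(0,n)$.
\end{proposition}

\begin{proof}
The condition $\alpha>1$ was used only to show that $A'(1)$ exists. By \eqref{H}, the quantity
\[
\omega(\lambda)\doteq\sup_{x\ne0}\Big|\frac{u(\lambda x)}{u(x)}-1\Big|+\sup_{x\ne0}\Big|\frac{v(\lambda x)}{v(x)}-1\Big|
\]
is bounded for $1/2\le\lambda\le2$. It suffices to prove $\omega(\lambda)\le C|\lambda-1|$ for $\lambda$ near $1$. Indeed, $u$ is then locally Lipschitz along open rays from the origin, so its radial derivative exists almost everywhere, and $A'(1)$ exists by dominated convergence.

Let $0<\delta<1/2$ and $|\lambda-1|\le\delta/2$. The constants below do not depend on $\delta$, $\lambda$ or $x\neq0$. Set $d(x,y)=\max\{|x-y|,\delta|x|\}$ and write $u=u_1+u_2$, where $u_1(x)=\int d(x,y)^{\alpha-n}f(y)\,dy$. Since $|d(\lambda x,y)-d(x,y)|\le\delta^{-1}|\lambda-1|\,d(x,y)$, we have
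\[
|u_1(\lambda x)-u_1(x)|\le C\delta^{-1}|\lambda-1|\,u(x).
\]
The kernel $L(x,y)=|x-y|^{\alpha-n}-d(x,y)^{\alpha-n}$ of $u_2$ is non-negative, homogeneous of degree $\alpha-n$ in $(x,y)$, and zero for $|x-y|\ge\delta|x|$. Hence $u_2(x)\le C\delta^\alpha|x|^\alpha f(x)\le C\delta^\alpha u(x)$ by \eqref{fu}, and
\begin{align*}
|u_2(\lambda x)-u_2(x)|&\le\int_{\R^n}L(x,y)f(y)\,\Big|\lambda^{\alpha-\sigma_1}\frac{v(\lambda y)^q}{v(y)^q}-1\Big|\,dy\\
&\le C\delta^\alpha\big(\omega(\lambda)+|\lambda-1|\big)u(x).
\end{align*}
The same estimates hold for $v$. Adding them gives
\[
\omega(\lambda)\le C\delta^\alpha\omega(\lambda)+C\delta^{-1}|\lambda-1|,
\]
and we conclude by fixing $\delta$ so that $C\delta^\alpha\le1/2$.
\end{proof}

\end{document}
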